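\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\numberwithin{equation}{section}

\begin{document}

\title[Realization theorems for sets of distances]{Realization theorems for sets of distances in Krull monoids with torsion class group and in numerical monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a nonempty set of positive integers with $\min\Delta=\gcd\Delta$. Geroldinger and Schmid proved that $\Delta$, if finite, is the set of distances of a finitely generated Krull monoid. We show that $\Delta$, whether finite or infinite, is the set of distances of a Krull monoid with torsion class group, and that the class group can be chosen finite whenever $\Delta$ is finite. We also show that a finite $\Delta$ is the set of distances of a numerical monoid of any prescribed embedding dimension $e\ge 19$. This solves the realization problem for delta sets of numerical monoids.
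\end{abstract}

\maketitle

\section{Introduction}\label{1}

The sets of lengths of an atomic monoid $H$ record into how many atoms its elements can be factored. The set of distances $\Delta(H)$, or delta set, collects the differences between consecutive members of these sets. If it is nonempty, then $\min\Delta(H)=\gcd\Delta(H)$ (\cite[Proposition 1.4.4]{GHK}). It is finite for finitely generated monoids and for Krull monoids with finite class group (\cite[Theorem 3.1.4]{GHK}, \cite[Theorem 13]{Ge16}). The realization problem asks whether there are further restrictions within a given class of monoids.

Geroldinger and Schmid \cite{GS17} realized every finite nonempty set $\Delta$ with $\min\Delta=\gcd\Delta$ by a finitely generated Krull monoid. Their theorem does not treat infinite sets, and of the class group it guarantees only that it is finitely generated. Later, Geroldinger and Zhong \cite{GZ22} realized additively closed families of finite sets as systems of sets of lengths of Dedekind domains. This yields some infinite sets of distances, but not all. Indeed, if such a family contains a set of diameter $w>0$, then each distance $\delta>w$ entails the distance $\delta-w$, which excludes, for instance, the set of all powers of $2$. Our first result covers every set, and it gives a finite class group whenever this is possible.

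\begin{theorem}\label{1.1}
Let $\Delta\subset\N$ be a nonempty set, finite or infinite, with $\min\Delta=\gcd\Delta$. Then there is a Krull monoid $H$ with torsion class group such that $\Delta(H)=\Delta$. If $\Delta$ is finite, then $H$ can be chosen finitely generated with finite class group.
\end{theorem}

For numerical monoids, Colton and Kaplan \cite[Question 1]{CK17} asked which finite sets occur as sets of distances, and which occur in a given embedding dimension (see also \cite[Problem 4.9]{OP17} and the introduction of \cite{GS18}). They realized the sets $\{d,td\}$, by monoids whose embedding dimension grows with $t$, and they proved that $\{d,td\}$ does not occur in embedding dimension three if $t\ge 3$. Sets of distances have been determined for special families, among them the monoids of embedding dimension three and those generated by generalized arithmetic sequences (\cite{BCKR06,GLM17,GLM18,Na26}). Moreover, every finite set is contained in the set of distances of some numerical monoid (\cite{BCKR06,GS18}). Our second result answers the first question of Colton and Kaplan, and it answers their second question in all embedding dimensions from $19$ on.

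\begin{theorem}\label{1.2}
Let $\Delta\subset\N$ be a finite nonempty set with $\min\Delta=\gcd\Delta$, and let $e\ge 19$ be an integer. Then there is a numerical monoid $S$ of embedding dimension $e$ such that $\Delta(S)=\Delta$.
\end{theorem}

Thus the number of generators needed is bounded independently of $\Delta$. We do not claim that $19$ is optimal; by the result of Colton and Kaplan the optimal value is at least $4$. We also leave open whether the finite class group in Theorem \ref{1.1} can be chosen cyclic.

As in \cite{GS17}, the result on Krull monoids passes to rings and modules. For a class $\mathcal C$ of right modules that is closed under isomorphisms, finite direct sums, and direct summands, and whose isomorphism classes form a set, we write $V(\mathcal C)$ for this set with the addition induced by the direct sum.

\begin{corollary}\label{1.3}
Let $\Delta\subset\N$ be a nonempty set with $\min\Delta=\gcd\Delta$.
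\begin{enumerate}
\item There is a Dedekind domain with set of distances $\Delta$ whose class group is a torsion group, and is finite if $\Delta$ is finite.
\item There is a class $\mathcal C$ of right modules as above, over a suitable ring, with $\Delta(V(\mathcal C))=\Delta$.
\end{enumerate}
\end{corollary}

Section \ref{2} contains the notation and the standard facts that we use. All three statements are proved in Section \ref{3}.

\section{Background on Krull monoids, numerical monoids, and factorizations}\label{2}

For $a,b\in\Z$ we set $[a,b]=\{x\in\Z\colon a\le x\le b\}$. For a finite set $L\subset\Z$, let $\Delta(L)$ be the set of differences of consecutive elements of $L$, and let $d\cdot L=\{dx\colon x\in L\}$. We call $L$ a {\it progression with difference $d$} if $\Delta(L)\subset\{d\}$, and an {\it interval} if this holds with $d=1$. Vectors are compared coordinatewise.

Monoids are commutative and cancellative. Those we construct are written additively and are reduced, that is, $0$ is their only unit. Let $H$ be such a monoid and $\mathsf q(H)$ its quotient group. An {\it atom} is a nonzero element that is not a sum of two nonzero elements. A {\it factorization} of $x\in H$ is a representation of $x$ as a sum of atoms, and its {\it length} is the number of summands. We write $\mathsf L_H(x)$ for the set of these lengths and put
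\[
\Delta(H)=\bigcup_{x\in H}\Delta(\mathsf L_H(x))\,.
\]
If $H$ is generated by a set $A$ of nonzero elements, none of which is a sum of two or more elements of $A$, then $A$ is the set of atoms of $H$.

Let $\mathcal F(P)=\N_0^{(P)}$ be the free abelian monoid with basis $P$. A submonoid $H\subset\mathcal F(P)$ is {\it saturated} if it is the intersection of $\mathcal F(P)$ with a subgroup of $\Z^{(P)}$. In this case $H$ is a Krull monoid, and its class group is a homomorphic image of a subgroup of $\Z^{(P)}/\mathsf q(H)$ (\cite[Section 2.4]{GHK}). We say that $H\subset\mathcal F(P)$ has {\it Property {\rm(T)}} if it is saturated and contains a nonzero multiple of every $p\in P$. Then the class group of $H$ is a torsion group. If in addition $P$ is finite, then the class group is finite, and $H$ is finitely generated by Dickson's Theorem.

A {\it numerical monoid} is a submonoid of $\N_0$ with finite complement, and its {\it embedding dimension} is the number of its atoms. Every nonzero finitely generated submonoid of $\Q_{\ge0}$ is isomorphic to a numerical monoid.

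\section{Proof of the main results}\label{3}

We first describe the difficulty. Suppose that $x$ has two lengths at a large distance $D$ and that $y$ has two lengths at distance $d$. Then $x+y$ exhibits the distance $D-d$, unless it has further factorizations which fill the gap. In \cite{GS17} such factorizations are adjoined by means of new atoms, and this raises the rank of the quotient group. We too fill gaps, but we prepare the required factorizations in advance. The distances are created afterwards, by adjoining roots of suitable elements. For numerical monoids, adjoining a root is a special case of gluing (\cite{RG09}), and atoms with new prime denominators were used to prescribe lengths in \cite{GS18}.

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $d=\min\Delta$ and write $\Delta=d\cdot E$, so that $1\in E\subset\N$. Let $I$ be the set of all $i\in\N$ such that $i\le2\delta$ for some $\delta\in E$.

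For $a\in[0,5]$ let $\bar a\in[0,5]$ be the residue of $-2a$ modulo $6$. Thus $(\bar0,\ldots,\bar5)=(0,4,2,0,4,2)$. We define
\[
R(a)=(a,a,\bar a;\ \underbrace{a,\ldots,a}_{d},\ \underbrace{\bar a,\ldots,\bar a}_{d})\in\N_0^{3+2d}
\qquad\text{and}\qquad
M=\bigcup_{a=0}^5\bigl(R(a)+6\,\N_0^{3+2d}\bigr)\,.
\]
Since $a\mapsto R(a)$ is additive modulo $6$, the set $M$ is a saturated submonoid of $\N_0^{3+2d}$. The first three coordinates are called {\it light} and the others {\it heavy}. Six times a unit vector is called a (light or heavy) {\it corner}. An element $x\in R(a)+6\N_0^{3+2d}$ has {\it residue} $a$, and its {\it degree} $\deg x$ is one sixth of the sum of its light coordinates. The degrees of $R(0),\ldots,R(5)$ are $0,1,1,1,2,2$. As $R(4)=2R(2)$ and $R(5)=R(2)+R(3)$, the monoid $M$ is generated by the heavy corners and by elements of degree one.

Let $C$ be the direct sum of copies of $M$ indexed by $I$. We define the {\it weight} of $x=(x_i)_{i\in I}\in C$ and a submonoid $H_1\subset C$ by
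\[
w(x)=\sum_{i\in I}2^{-i-3}\deg x_i
\qquad\text{and}\qquad
H_1=\{x\in C\colon w(x)\in\Z\}\,.
\]
Then $H_1\subset\mathcal F(P_1)$ has Property (T), where $P_1$ is the set of all unit vectors. For $x\in H_1$ we set
\[
\lambda(x)=w(x)+\sum_{z}\lfloor z/6\rfloor\,,
\]
where $z$ runs over all heavy coordinates of $x$. We shall prove the following assertions.

\begin{enumerate}
\item[{\bf A1.}] The atoms of $H_1$ are the heavy corners and the elements of weight $1$ all of whose heavy coordinates are at most $5$. The latter are called {\it large atoms}. Each large atom is a sum of two elements of $C$ of weight $1/2$.

\smallskip
\item[{\bf A2.}] For each $x\in H_1$ there is a $\nu(x)\in\N_0$ such that $\mathsf L_{H_1}(x)=\lambda(x)-d\cdot[0,\nu(x)]$. If $w(x)\le1$, then $\nu(x)=0$.

\smallskip
\item[{\bf A3.}] For each $\delta\in E$ there is a sum of corners $t_\delta\in H_1$ with $w(t_\delta)=1$ and $\lambda(t_\delta)=1+4d\delta$ such that $\nu(x+t_\delta)\ge2\delta$ for all $x\in H_1$ with $w(x)\ge1$.
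\end{enumerate}

\medskip\noindent
{\it Proof of \,{\bf A1}}.\, Every $x\in C$ is a sum of heavy corners and of elements whose weights are negative powers of $2$. If we add up the latter in order of decreasing weight, then the partial weights cannot jump over $1/2$ or over $1$. This proves the last statement, and it shows that an atom of positive weight has weight $1$. The elements of weight $0$ are the sums of heavy corners. Hence an element of weight $1$ is an atom if and only if no heavy corner can be subtracted from it.

\medskip\noindent
{\it Proof of \,{\bf A2}}.\, For $a_1,\ldots,a_k\in[0,5]$ we define the {\it carry}
\[
c(a_1,\ldots,a_k)=\Bigl\lfloor\frac{a_1+\ldots+a_k}{6}\Bigr\rfloor+\Bigl\lfloor\frac{\bar a_1+\ldots+\bar a_k}{6}\Bigr\rfloor\,.
\]
A factorization of $x$ consists of $k=w(x)$ large atoms $y_1,\ldots,y_k$ and of heavy corners. Let $c_i$ be the carry of the residues of the $i$th components $y_{1,i},\ldots,y_{k,i}$, and call $\sum_ic_i$ the {\it total carry}. The heavy coordinates of $y_{j,i}$ are those of $R(a)$, where $a$ is its residue. Counting the heavy corners, we find that the factorization has length
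\begin{equation}\label{length}
\lambda(x)-d\sum_{i\in I}c_i\,.
\end{equation}
If $k\le1$, then all $c_i$ vanish. It remains to show that a positive total carry can be lowered by exactly one. For this we use the following exchange principle.

\smallskip
\begin{enumerate}
\item[$(*)$] Fix $i\in I$. Suppose that $a_1',\ldots,a_k'\in[0,5]$ satisfy $x_i-\sum_jR(a_j')\in6\N_0^{3+2d}$ and $\deg R(a_j')\le\deg y_{j,i}$ for all $j$. Then $x$ has a factorization whose large atoms arise from $y_1,\ldots,y_k$ by replacing each $y_{j,i}$ with an element of the same degree and of residue $a_j'$.
\end{enumerate}
\smallskip

\noindent
Indeed, $x_i-\sum_jR(a_j')$ is a sum of corners. We distribute the light ones among the $R(a_j')$ so as to restore the degrees, and we keep the heavy ones as separate atoms.

Now suppose that $c_i>0$, and let $a_1,\ldots,a_k$ be the residues in the $i$th component. Consider the replacements in the following table, where ``sums'' stands for $(\sum a,\sum\bar a)$.
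\[
\begin{array}{cc|cc||cc|cc}
\text{old}&\text{sums}&\text{new}&\text{sums}&\text{old}&\text{sums}&\text{new}&\text{sums}\\ \hline
1,1&(2,8)&0,2&(2,2)&3,4&(7,4)&0,1&(1,4)\\
1,2&(3,6)&0,3&(3,0)&3,5&(8,2)&0,2&(2,2)\\
1,4&(5,8)&0,5&(5,2)&4,4&(8,8)&1,1&(2,8)\\
1,5&(6,6)&3,3&(6,0)&4,5&(9,6)&1,2&(3,6)\\
2,4&(6,6)&3,3&(6,0)&5,5&(10,4)&0,4&(4,4)\\
2,5&(7,4)&0,1&(1,4)&2,2,2&(6,6)&0,3,3&(6,0)\\
3,3&(6,0)&0,0&(0,0)&2,2,3&(7,4)&0,0,1&(1,4)
\end{array}
\]
In each case one of the two sums drops by $6$, the other is unchanged, and $\deg R(\cdot)$ does not increase in any position. So $(*)$ applies and lowers $c_i$ by one, provided that one of the old patterns occurs among $a_1,\ldots,a_k$. The only pairs of nonzero residues missing from the table are $(1,3)$, $(2,2)$, and $(2,3)$, and they have carry $0$. Hence, if no pair from the table occurs, then there are at least three nonzero residues, and among them is $2,2,2$ or $2,2,3$. This proves {\bf A2}, with $\nu(x)$ the largest total carry of a factorization of $x$.

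\medskip\noindent
{\it Proof of \,{\bf A3}}.\, The light corners of the components $i\in[1,2\delta]$ have total weight less than $3/8$. Adding further light corners of the component $2\delta$, we obtain an element $\tau\in C$ of weight $1/2$. Let $t_\delta$ be the sum of $2\tau$ and of the $4d\delta$ heavy corners of the components $i\in[1,2\delta]$. Then $w(t_\delta)=1$ and $\lambda(t_\delta)=1+4d\delta$.

Let $s$ be a large atom, and write $s=s'+s''$ with $w(s')=w(s'')=1/2$. Then $s+t_\delta$ has a factorization with large atoms $s'+\tau$ and $s''+\tau$. Both have degree at least $3$ in each component $i\in[1,2\delta]$. Fix such an $i$, and let $a$ be the residue of $s_i$. According as $a=0,1,2,3,4,5$, we put
\[
(b,b')=(3,3),\ (3,4),\ (1,1),\ (1,2),\ (5,5),\ (1,4)\,.
\]
Then $b+b'\equiv a\pmod 6$ and $c(b,b')=1$. Moreover, $R(b)+R(b')\le R(a)+(6,\ldots,6)\le(s+t_\delta)_i$. Applying $(*)$ for each $i\in[1,2\delta]$, we obtain a factorization of $s+t_\delta$ of total carry at least $2\delta$. Every $x\in H_1$ with $w(x)\ge1$ has a factorization containing a large atom $s$, and appending further atoms to a factorization does not decrease its total carry. Hence $\nu(x+t_\delta)\ge2\delta$.

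\medskip
We now construct $H$. For each $\delta\in E$ write $t_\delta=q_{\delta,1}+\ldots+q_{\delta,m_\delta}$ with $q_{\delta,l}\in P_1$, repetitions being allowed. Let $P_2$ arise from $P_1$ by adding a new basis element $\tilde q_{\delta,l}$ for each pair $(\delta,l)$. Let $\theta\colon\mathcal F(P_2)\to\mathcal F(P_1)$ be the homomorphism that fixes $P_1$ and maps $\tilde q_{\delta,l}$ to $q_{\delta,l}$. Then $H_2=\theta^{-1}(H_1)$ has Property (T). Every decomposition of $\theta(x)$ lifts to a decomposition of $x$, and $\theta(x)=0$ only for $x=0$. Therefore $\mathsf L_{H_2}(x)=\mathsf L_{H_1}(\theta(x))$ for all $x\in H_2$. We set
\[
\tilde t_\delta=\sum_{l=1}^{m_\delta}\tilde q_{\delta,l}\in H_2\,,\qquad p_\delta=1+3d\delta\,,\qquad u_\delta=\frac{1}{p_\delta}\,\tilde t_\delta\,.
\]
Let $F$ be the free abelian monoid whose basis consists of $P_1$ and of all $\tilde q_{\delta,l}/p_\delta$. Let $H\subset F$ be generated by $H_2$ and all $u_\delta$.

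The elements $\tilde t_\delta$ have pairwise disjoint supports, and their nonzero coordinates equal $1$. Hence each element of $\mathsf q(H)$ has a unique representation
\[
y=x+\sum_{\delta\in E}r_\delta u_\delta\qquad\text{with }x\in\mathsf q(H_2)\text{ and }r_\delta\in[0,p_\delta-1]\,,
\]
almost all $r_\delta$ being zero. If $y\in F$, then the coordinates of $x$ with respect to $P_2$ are integers greater than $-1$. Thus $x\in H_2$ and $y\in H$. It follows that $H\subset F$ has Property (T). If $\Delta$ is finite, then so is the basis of $F$. So $H$ has the required algebraic properties, and it remains to compute $\Delta(H)$.

Let $y\in H$ be written as above. In a representation of $y$ as a sum of atoms of $H_2$ and of elements $u_\delta$, each $u_\delta$ occurs $r_\delta+j_\delta p_\delta$ times for some $j_\delta\in\N_0$. The other summands form a factorization of $x-\sum j_\delta\tilde t_\delta$ in $H_2$. Since no $\tilde t_\delta$ is an atom of $H_2$, this shows that the atoms of $H$ are the $u_\delta$ and the atoms of $H_2$. Since $t_\delta$ is a sum of corners, we have $\lambda(z+t_\delta)=\lambda(z)+p_\delta+d\delta$ for all $z\in H_1$. Thus {\bf A2} gives
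\[
\mathsf L_H(y)=\sum_\delta r_\delta+\lambda(\theta(x))-d\cdot V\,,\qquad
V=\bigcup_{\boldsymbol j}\Bigl(\sum_\delta j_\delta\delta+[0,\nu(z_{\boldsymbol j})]\Bigr)\,.
\]
Here $\boldsymbol j=(j_\delta)$ runs over the families of nonnegative integers with $\sum j_\delta\tilde t_\delta\le x$, and $z_{\boldsymbol j}=\theta(x)-\sum j_\delta t_\delta$. We distinguish two cases.

\smallskip\noindent
CASE 1: $w(\theta(x))\le1$.

Then at most one nonzero $\boldsymbol j$ occurs, it has $\sum j_\delta=1$, and all $\nu(z_{\boldsymbol j})$ vanish. So $V=\{0\}$ or $V=\{0,\delta\}$ with $\delta\in E$. For $x=\tilde t_\delta$ we get $V=\{0,\delta\}$.

\smallskip\noindent
CASE 2: $w(\theta(x))\ge2$.

We show that $V$ is an interval. It suffices to verify that $v-1\in V$ whenever $v=\sum j_\delta\delta$ with $\boldsymbol j\ne0$. If $w(z_{\boldsymbol j})\ge1$, we choose $\delta$ with $j_\delta>0$. Then $\nu(z_{\boldsymbol j}+t_\delta)\ge2\delta$ by {\bf A3}, whence $[v-\delta,v]\subset V$. If $w(z_{\boldsymbol j})=0$, then $\sum j_\delta\ge2$, and we choose two indices $\delta\ge\delta'$ from $\boldsymbol j$, counted with multiplicity. Then $\nu(z_{\boldsymbol j}+t_{\delta'}+t_\delta)\ge2\delta\ge\delta+\delta'$ by {\bf A3}, whence $[v-\delta-\delta',v]\subset V$.

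\smallskip
Since $1\in E$, the two cases together yield $\Delta(H)=d\cdot E=\Delta$.
\end{proof}

The proof of Theorem \ref{1.2} needs two lemmas. The first one stores an arbitrary finite set in a single congruence in three variables. The idea of encoding a set by the residues of the convergents of a continued fraction is taken from the work of Nguyen and Pak on Presburger arithmetic \cite{NP17}. We use continued fractions of Hirzebruch--Jung type.

\begin{lemma}\label{3.1}
Let $h\in\N$, let $J\subset[1,h-1]$, and let $p>2h$ be a prime. Then there are $q\in\N$ and a subgroup $\Lambda\subset\Z^3$ with the following properties.
\begin{enumerate}
\item $\Z^3/\Lambda$ is finite cyclic, and $\Lambda$ contains $(p,0,0)$, $(h,q,0)$, and $(h,0,q)$.
\item The values less than $h$ of the function $\mu\colon\N_0^2\to\N_0$ defined by
\[
\mu(x,y)=\max\{\ell\in[0,p-1]\colon(\ell,x',y')\in\Lambda\text{ for some }x'\in[0,x],\ y'\in[0,y]\}
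\]
are precisely the elements of $\{0\}\cup J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We form a sequence $\rho_0,\ldots,\rho_k$ in $[1,p-1]$. It starts with $h$, continues with the triple $p+j-h,\ j,\ j+h$ for each $j\in J$, and ends with another term $h$. Its terms less than $h$ are exactly the middle terms of the triples. For $i\in[1,k-1]$ let $c_i$ be the least integer $\ge2$ with $c_i\rho_i\equiv\rho_{i-1}+\rho_{i+1}\pmod p$. Note that $c_i=2$ if $\rho_i<h$. We define vectors $u_i=(x_i,y_i)$ by
\[
x_0=0,\quad x_1=1,\qquad y_k=0,\quad y_{k-1}=1,\qquad u_{i-1}+u_{i+1}=c_iu_i\quad(i\in[1,k-1])\,.
\]
As all $c_i\ge2$, the $x_i$ increase strictly and the $y_i$ decrease strictly. The determinant $q=x_{i+1}y_i-x_iy_{i+1}$ does not depend on $i$, and so $u_0=(0,q)$ and $u_k=(q,0)$.

Let $\Lambda$ be generated by $(p,0,0)$, $(\rho_0,u_0)$, and $(\rho_1,u_1)$. By the recursions, it contains all $(\rho_i,u_i)$. The quotient $\Z^3/\Lambda$ is finite. It is generated by the class of $(0,0,1)$, because $p\nmid\rho_0$ and $x_1=1$. This proves (1).

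Let $\Gamma=\Z u_0+\Z u_1$. For each $u\in\Gamma$ there is exactly one $\rho(u)\in[0,p-1]$ with $(\rho(u),u)\in\Lambda$. Thus $\mu(x,y)$ is the maximum of $\rho(u)$ over all $u\in\Gamma$ with $0\le u\le(x,y)$. Each pair $u_i,u_{i+1}$ is a basis of $\Gamma$, and the cones spanned by these pairs cover the positive quadrant. Hence every nonzero $u\in\Gamma\cap\N_0^2$ has the form $\alpha u_i+\alpha'u_{i+1}$ with $\alpha,\alpha'\in\N_0$. Since the $u_i$ are pairwise incomparable, it follows that $\mu(u_i)=\rho_i$. Also $\mu(0,0)=0$, so all elements of $\{0\}\cup J$ are values of $\mu$.

To see that there are no other values less than $h$, let $u\in\Gamma\cap\N_0^2$ be nonzero and different from all $u_i$ with $\rho_i<h$. It suffices to find an $l$ with $u_l\le u$ and $\rho_l\ge h$. If $\alpha,\alpha'>0$, then $l=i$ or $l=i+1$ will do. If $u$ is a multiple of some $u_i$ with $\rho_i\ge h$, we take $l=i$. If $u$ is a multiple of some $u_i$ with $\rho_i<h$, then $u\ge2u_i=u_{i-1}+u_{i+1}$, and we take $l=i+1$.
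\end{proof}

The second lemma turns a packing problem in a graded affine monoid into a numerical monoid. Its assertion (b) below is a version of the theorem of Chapman, Kaplan, Lemburg, Niles, and Zlogar on shifted numerical monoids \cite{CKLNZ14}. We include the short proof.

\begin{lemma}\label{3.2}
Let $\deg\colon\Z^r\to\Z$ be a homomorphism, and let $M$ be the monoid generated by a finite set $A\subset\Z^r$ of at least two elements, all of degree $1$. Let $d,\delta_0,\ldots,\delta_k\in\N$ and $\beta_0,\ldots,\beta_k\in M$ be such that the numbers $p_i=\deg\beta_i-d\delta_i$ are distinct primes with $p_i>d\delta_i$. For $v\in M$ set
\[
V(v)=\Bigl\{\sum_{i=0}^kj_i\delta_i\colon j_0,\ldots,j_k\in\N_0,\ v-\sum_{i=0}^kj_i\beta_i\in M\Bigr\}\,.
\]
Suppose that $V(v)$ is an interval for all but finitely many $v\in M$. Then there is a numerical monoid $S$ of embedding dimension $|A|+k+1$ with
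\[
\Delta(S)=\{d\}\cup\bigcup_{v\in M}d\cdot\Delta(V(v))\,.
\]
\end{lemma}

\begin{proof}
Choose $K\in\N$ such that $V(v)$ is an interval whenever $\deg v>K$. Choose a homomorphism $f\colon\Z^r\to\Q$ that separates any two elements of $M$ having the same degree, provided this degree is at most $K$. After adding a multiple of $\deg$ and rescaling, we may suppose that $0\in f(A)\subset\N_0$ and $\gcd f(A)=1$. Let $B=\max f(A)$. No $p_i$ divides $d$ or $\deg\beta_i$. So, by the Chinese Remainder Theorem, there is an integer $\kappa>\max\{BK,B^2\}$, coprime to $d$, such that
\[
\varphi\colon M\to\N_0\,,\qquad\varphi(v)=\kappa\deg v+d\,f(v)\,,
\]
satisfies $p_i\nmid\varphi(\beta_i)$ for all $i$. We assert the following for every fiber of $\varphi$.
\begin{enumerate}
\item[(a)] If it has more than one element, then all its elements have degree greater than $K$.
\item[(b)] The degrees of its elements form a progression with difference $d$.
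\end{enumerate}
Let $v\ne v'$ lie in the same fiber, with $\deg v\le\deg v'$. Then $\deg v'=\deg v+jd$ and $f(v')=f(v)-j\kappa$ for some $j\in\N_0$. If $\deg v\le K$, then $f(v)\le BK<\kappa$. Hence $j=0$, contrary to the choice of $f$. This proves (a).

For (b), suppose that $j\ge2$. Then $m=f(v)-\kappa$ satisfies $B^2\le m\le B\deg v-B^2$. Since $f(A)$ generates $\Z/B\Z$, the integer $m$ is congruent modulo $B$ to a sum $m_0\le B^2$ of fewer than $B$ elements of $f(A)$. Thus $m=m_0+lB$ with $0\le l\le\deg v-B$. Padding with zeros, we write $m$ as a sum of $\deg v+d$ elements of $f(A)$. So the fiber contains an element of degree $\deg v+d$, and (b) follows.

Let $S\subset\Q_{\ge0}$ be generated by $\varphi(A)$ and the numbers $z_i=\varphi(\beta_i)/p_i$. An integer combination $\sum n_iz_i$ lies in $\Z$ only if $p_i\mid n_i$ for all $i$. Hence each element of $S$ is uniquely of the form $y+\sum r_iz_i$ with $y\in\varphi(M)$ and $r_i\in[0,p_i-1]$. In any representation of it by the generators, $z_i$ occurs $r_i+j_ip_i$ times for some $j_i\in\N_0$. Therefore the lengths of these representations form the set
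\begin{equation}\label{numlength}
\sum_{i=0}^kr_i+\bigcup_{v\in\varphi^{-1}(y)}\bigl(\deg v-d\cdot V(v)\bigr)\,.
\end{equation}
By (a), the $|A|+k+1$ generators are distinct, and for each of them \eqref{numlength} equals $\{1\}$. So they are the atoms of $S$, and \eqref{numlength} describes the sets of lengths of $S$.

If $\varphi^{-1}(y)=\{v\}$, then \eqref{numlength} has the set of distances $d\cdot\Delta(V(v))$. By (a), this case covers all $v$ for which $V(v)$ is not an interval. If the fiber is larger, then each $V(v)$ in \eqref{numlength} is an interval containing $0$, and (b) shows that \eqref{numlength} is a progression with difference $d$. Finally, choose $a,a'\in A$ with $f(a)=0$ and $f(a')=B$. Then $(\kappa+dB)a$ and $\kappa a'$ lie in the same fiber and have different degrees, whence $d\in\Delta(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
Let $d=\min\Delta$, write $\Delta=d\cdot E$, and let $D=\max E$. Choose a prime $p_1>dD$ and put
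\[
m_1=p_1+d\,,\qquad h=Dm_1\,,\qquad J=\{(D-\delta)m_1\colon\delta\in E,\ \delta<D\}\,.
\]
Choose a prime $p>2h$, and let $q$, $\Lambda$, and $\mu$ be as in Lemma \ref{3.1}. As $\Z^3/\Lambda$ is finite cyclic, say of order $N$, there are $\theta_1,\theta_2,\theta_3\in\N$ with
\[
\Lambda=\{(\ell,x,y)\in\Z^3\colon\ell\theta_1+x\theta_2+y\theta_3\equiv0\pmod N\}\,.
\]
Adding multiples of $N$, we may suppose that
\begin{equation}\label{theta}
\theta_2\ge q\theta_3\qquad\text{and}\qquad\theta_1\ge q(\theta_2+\theta_3)\,.
\end{equation}
Next, choose a prime $p_2>\max\{p_1,q\}$ and put $m_2=p_2+d$. Then choose a prime $p_0>p_2$ so large that $n=p_0+dD$ and $R=n-p+1$ satisfy
\[
n>Dm_2\qquad\text{and}\qquad R\ge p\theta_1+q\theta_2+q\theta_3\,.
\]

Let $b_1,b_2,b_3,b_4,\varepsilon$ be a basis of $\Z^5$, and set $\deg b_i=1$ and $\deg\varepsilon=0$. We define
\begin{gather*}
a_i=b_i+\theta_i\varepsilon\quad(i\in[1,3])\,,\qquad a_4=b_4-N\varepsilon\,,\qquad t=(p-1)a_1+Ra_4\,,\\
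\xi=t-nb_2\,,\qquad g=b_2+t-nb_1\,,\qquad c=b_2+2\xi\,,
\end{gather*}
and
\[
A'=\{b_1,b_3,b_4,a_4,g,c\}\,,\qquad A=\{a_1,a_2,a_3,b_2\}\cup A'\cup(A'+\xi)\,.
\]
Since $\deg t=n$, all elements of $A$ have degree $1$. Clearly $|A|\le16$. Let $M$ be the monoid generated by $A$. If $(\ell,x,y)\in\Lambda$ with $\ell\in[0,p]$ and $x,y\in[0,q]$, then $r=(\ell\theta_1+x\theta_2+y\theta_3)/N$ lies in $[0,R]$, and
\begin{equation}\label{trade}
\ell a_1+xa_2+ya_3+ra_4=\ell b_1+xb_2+yb_3+rb_4\,.
\end{equation}
We put $\beta_1=m_1b_1$ and $\beta_2=m_2b_2$. For $v\in M$ we set
\[
\nu(v)=\max\{j_1+j_2\colon j_1,j_2\in\N_0,\ v-j_1\beta_1-j_2\beta_2\in M\}\,.
\]
Note that $\nu(v+v')\ge\nu(v)$ for all $v,v'\in M$. We continue with two assertions.

\begin{enumerate}
\item[{\bf A4.}] We have $\nu(2t)\ge2D$. If $s\in M$ is not of the form $xa_2+ya_3$ with $x,y\in[0,q-1]$, then $\nu(t+s)\ge D$.

\smallskip
\item[{\bf A5.}] If $s=xa_2+ya_3$ with $x,y\in[0,q-1]$, then $\nu(t+s)=\lfloor\mu(x,y)/m_1\rfloor$.
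\end{enumerate}

\medskip\noindent
{\it Proof of \,{\bf A4}}.\, The first statement follows from $2t=c+(2n-1)b_2$. For the second, it suffices to consider $s\in A\setminus\{a_2,a_3\}$ and $s\in\{qa_2,qa_3\}$. For $a\in A'$ we have
\[
t+a=(a+\xi)+nb_2\,,\qquad t+(a+\xi)=a+c+(n-1)b_2\,,\qquad\text{and also}\qquad t+b_2=g+nb_1\,.
\]
Since $n-1\ge Dm_2>Dm_1$, this settles all cases except $s=a_1$, $s=qa_2$, and $s=qa_3$. In these three cases we apply \eqref{trade} to $(p,0,0)$, $(h,q,0)$, and $(h,0,q)$ respectively. We find that $t+s-hb_1\in M$, and $hb_1=D\beta_1$.

\medskip\noindent
{\it Proof of \,{\bf A5}}.\, Consider any representation of $t+s$ as a sum of elements of $A$. We first show that only the $a_i$ and $b_i$ occur in it. The $b_4$-coordinate of $t+s$ equals $R$. That of the $a_i$ and $b_i$ is nonnegative. That of every other element of $A$ is at least $R$, with equality only for $g$, $b_1+\xi$, and $b_3+\xi$. Assume to the contrary that one of these three elements occurs. Then all remaining summands are among the $a_i,b_i$ with $i\in[1,3]$, and their sum is $s+\eta$ with
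\[
\eta\in\{nb_1-b_2,\ nb_2-b_1,\ nb_2-b_3\}\,.
\]
Let $\ell',x',y'$ be the multiplicities of $a_1,a_2,a_3$ among them. The $b_3$-coordinate gives $y'\le y$, and the $\varepsilon$-coordinate gives
\[
\ell'\theta_1+x'\theta_2+y'\theta_3=x\theta_2+y\theta_3\,.
\]
By \eqref{theta}, the right side is less than $\theta_1$, so $\ell'=0$. Then $(x'-x)\theta_2=(y-y')\theta_3\in[0,\theta_2-1]$, so $x'=x$ and $y'=y$. Thus $\eta$ is a sum of elements $b_i$, a contradiction.

Comparing coordinates, we now see that the representation has the form
\[
\ell b_1+(p-1-\ell)a_1+x'b_2+(x-x')a_2+y'b_3+(y-y')a_3+rb_4+(R-r)a_4
\]
with $\ell\in[0,p-1]$, $x'\in[0,x]$, $y'\in[0,y]$, and $(\ell,x',y')\in\Lambda$. Conversely, by \eqref{trade} every such triple gives a representation. Hence the largest possible multiplicity of $b_1$ is $\mu(x,y)$, while that of $b_2$ is less than $q<m_2$. This proves {\bf A5}.

\medskip
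By Lemma \ref{3.1}(1), we have $\mu(x,y)\ge h$ whenever $x\ge q$ or $y\ge q$. Therefore {\bf A4}, {\bf A5}, and Lemma \ref{3.1}(2) show that $\nu(t+s)<D$ holds for only finitely many $s\in M$, and that
\begin{equation}\label{values}
\{D-\nu(t+s)\colon s\in M,\ \nu(t+s)<D\}=E\,.
\end{equation}

We apply Lemma \ref{3.2} with $k=e-|A|-1\ge2$. We take $\beta_0=t$ with $\delta_0=D$, and $\beta_1,\beta_2$ as above with $\delta_1=\delta_2=1$. For $i\in[3,k]$ we choose distinct primes $p_i>p_0$ and take $\beta_i=(p_i+d)b_1$ with $\delta_i=1$. These further elements do not affect the sets $V(v)$, because $\beta_i-\beta_1\in M$. Let $v\in M$, and let $l\in\N_0$ be maximal with $v-lt\in M$. Then
\[
V(v)=\bigcup_{j=0}^{l}\bigl(jD+[0,\nu(v-jt)]\bigr)\,.
\]

If $l=0$, this is an interval. If $l\ge2$, then $\nu(v-jt)\ge2D$ for all $j\le l-2$ by {\bf A4}. The corresponding terms cover $[0,lD]$, and so $V(v)$ is again an interval. If $l=1$, then
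\[
V(v)=[0,\nu(v)]\cup[D,D+\nu(v-t)]\,.
\]
This is an interval if $\nu(v)\ge D-1$. Otherwise its only distance greater than $1$ is $D-\nu(v)$. Moreover, every $v\in t+M$ with $\nu(v)<D$ has $l=1$.

Thus all but finitely many $V(v)$ are intervals. By \eqref{values}, the distances greater than $1$ that occur in the sets $V(v)$ are exactly the elements of $E\setminus\{1\}$. Lemma \ref{3.2} now yields a numerical monoid $S$ of embedding dimension $e$ with $\Delta(S)=d\cdot E=\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.3}]
We deduce the corollary in the same way as \cite[Corollary 1.2]{GS17}. Let $H$ be the reduced Krull monoid constructed in the proof of Theorem \ref{1.1}.

1. Let $G$ be the class group of $H$ and $G_0\subset G$ the set of classes containing prime divisors. Then $G_0$ generates $G$ as a monoid. By Claborn's Realization Theorem (\cite[Theorem 3.7.8]{GHK}), there are a Dedekind domain and an isomorphism from $G$ onto its class group that maps $G_0$ onto the set of classes containing nonzero prime ideals. The sets of lengths of a Krull monoid depend only on the pair $(G,G_0)$ (\cite[Theorem 3.4.10]{GHK}). Hence this domain has the set of distances $\Delta$.

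2. By \cite[Theorem 2.1]{FW04}, every reduced Krull monoid is isomorphic to some $V(\mathcal C)$. We apply this to $H$.
\end{proof}

\end{document}
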